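\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cQ{{\mathcal Q}}
\def\cD{{\mathcal D}}
\def\cB{{\mathcal B}}
\def\eps{\varepsilon}
\def\wto{\rightharpoonup}
\def\le{\leqslant}
\def\ge{\geqslant}
\numberwithin{equation}{section}

\title[Soliton resolution with a point interaction]{Soliton resolution for the planar defocusing wave equation with a point interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L71, 35B40, 35J61, 81Q10}
\keywords{Semilinear wave equations, point interactions, singular solutions, soliton resolution, virial identities}

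\begin{document}

\begin{abstract}
We determine the long-time behavior of the defocusing wave equation $u_{tt}-\Delta_\alpha u+|u|^{p-1}u=0$ in $\R^2$, where $-\Delta_\alpha$ is the Laplacian with a point interaction. For $p\ge3$, every finite-energy solution, of any size and without any symmetry, decomposes as $t\to\infty$ into one stationary state and an outgoing wave. The stationary state is either zero or, up to sign, a singular ground state, and the two ground states attract an open dense set of data. For radial solutions the same holds for all $p>1$. For localized data and $p>1+\sqrt8$, the outgoing wave is asymptotically free. The proof rests on a nonlinear virial identity, built from the first-order equation satisfied by the singular solutions of $\Delta u=|u|^{p-1}u$.
\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued solutions of the defocusing wave equation
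\begin{equation}\label{eq:wave}
u_{tt}-\Delta_\alpha u+|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R^2,
\end{equation}
where $p>1$ and $-\Delta_\alpha$, $\alpha\in\R$, is the Laplacian with a point interaction at the origin. Away from $x=0$ this is the usual semilinear wave equation. At $x=0$ the solution has a logarithmic singularity, whose strength varies in time. Stationary states are singular solutions of the absorption equation
\begin{equation}\label{eq:ell}
-\Delta u+|u|^{p-1}u=0,\qquad x\in\R^2\setminus\{0\}.
\end{equation}

Boni, Noja and Scandone \cite{BNS}, developing an observation of \cite{CFN}, proved that Green-type singular solutions of semilinear elliptic equations with a mass term are the stationary states of point-interaction models. They attribute the singular solutions of the absorption case to the competition between the attractive point interaction and the defocusing nonlinearity. They also list the nonlinear wave flow with a point interaction as an unexplored problem \cite[Sections 4.2 and 4.4]{BNS}.

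Our aim is to show that singular solutions govern this flow completely. Equation \eqref{eq:wave} has three stationary states of finite energy: $0$ and a pair of singular ground states $\pm\Phi$. Theorem \ref{th:res} states that for $p\ge3$ \emph{every} finite-energy solution converges to one of them, up to a wave which leaves at the speed of light. There is no assumption of smallness or symmetry, no genericity condition on $\alpha$ or $p$, and no passage to a sequence of times. Theorem \ref{th:gen} shows that the limit is $\pm\Phi$ for an open dense set of data, so that a typical solution, even one which starts out smooth, ends up carrying an isolated singularity of a universal strength. Theorem \ref{th:scat} identifies the radiation with a free wave when the data are localized.

The main difficulty is to exclude recurrent motions of large amplitude. For radial waves this is usually done by channels of energy. We use a monotonicity formula instead. Its derivative has to vanish at all three stationary states and be positive at every other state, and this suggests a nonlinear multiplier. Set $\kappa=2/(p-1)$. The decaying radial solutions of \eqref{eq:ell} with a Green-type singularity all satisfy one first-order equation,
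\[
ru_r+r^{-\kappa}g(r^\kappa u)=0,
\]
where $g$ is read off from the critical Fisher--KPP front. We evaluate the left-hand side on the angular mean of $u$, and add a dilation of the non-radial part. With a suitable power weight, the resulting virial functional is monotone for solutions of any amplitude (Proposition \ref{pr:virial}).

\subsection*{Structure of the paper}
Section \ref{sec:main} introduces the energy space, states the results and compares them with earlier work. Section \ref{sec:proofs} contains the proofs, and Section \ref{sec:rem} lists what remains open. The Cauchy problem is treated in Appendix \ref{app}.

\subsection*{Notation}
\begin{itemize}
\item[-] $f(u)=|u|^{p-1}u$, $F(u)=|u|^{p+1}/(p+1)$, $\kappa=2/(p-1)$ and $\vec u=(u,u_t)$.
\item[-] $(r,\theta)$ are polar coordinates and $\langle\cdot\rangle$ is the mean over $\theta$. Spatial integrals are taken with respect to $dx$ unless another measure is shown, and $\|\cdot\|_m$ is the norm of $L^m(\R^2)$.
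\item[-] $\chi$ is a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
\item[-] Constants $c,C>0$ may depend on $p$, $\alpha$ and an upper bound for the energy.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Point interactions and the energy space}
We refer to \cite[Chapter I.5]{AGHH} for the linear theory. Let $\lambda=4e^{-4\pi\alpha-2\gamma}$, where $\gamma$ is Euler's constant, and let $G=(-\Delta+\lambda)^{-1}\delta$. The function $G$ is positive and decays exponentially, $\|G\|_2^2=1/(4\pi\lambda)$, and
\begin{equation}\label{eq:G}
G(x)=\tfrac1{2\pi}\log\tfrac1r+\alpha+o(1)\qquad\text{as }r\to0.
\end{equation}
The self-adjoint operator $-\Delta_\alpha$ is defined by
\begin{gather*}
D(-\Delta_\alpha)=\{\varphi+qG:\ \varphi\in H^2(\R^2),\ \varphi(0)=0,\ q\in\R\},\\
(-\Delta_\alpha+\lambda)(\varphi+qG)=(-\Delta+\lambda)\varphi .
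\end{gather*}
Its spectrum consists of $[0,\infty)$ and the simple eigenvalue $-\lambda$, with eigenfunction $G$. Its form domain is $H^1_\alpha=H^1(\R^2)\oplus\R G$.

Since \eqref{eq:wave} has no mass term, we work in the larger space of \cite{FOR},
\[
X=\{u=\varphi+qG:\ \nabla\varphi\in L^2,\ \varphi\in L^{p+1},\ q\in\R\},\qquad \cH=X\times L^2,
\]
with $\|u\|_X=\|\nabla\varphi\|_2+\|\varphi\|_{p+1}+|q|$. We call $\varphi$ the regular part of $u$ and $q$ its charge. The space $X$ is reflexive and separable. For $p+1\le m<\infty$ it embeds in $L^m$, and compactly in $L^m_{\rm loc}$. Setting $a=a(u)=4\pi\lambda\int uG$, the quadratic form of $-\Delta_\alpha$ extends to $X$ as
\[
\cQ_\alpha(u)=\|\nabla\varphi\|_2^2+\tfrac1{4\pi}(q^2-2qa).
\]
The associated bilinear form equals $\int\nabla u\cdot\nabla h$ when $h$ vanishes near the origin. The energy is
\begin{equation}\label{eq:E}
E(\vec u)=\frac12\|u_t\|_2^2+\frac12\|\nabla\varphi\|_2^2+\frac{(q-a)^2-a^2}{8\pi}+\int F(u).
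\end{equation}
It is weakly lower semicontinuous, and its sublevel sets are bounded because $|a|\le C\|u\|_{p+1}$. A \emph{solution} of \eqref{eq:wave} is a map $\vec u\in C(\R;\cH)$ such that
\[
\frac d{dt}\int u_th+\cQ_\alpha(u,h)+\int f(u)h=0\qquad\text{for all }h\in H^1_\alpha .
\]

\begin{proposition}\label{pr:cauchy}
Let $p>1$. Every datum in $\cH$ generates a unique solution, and $E$ is conserved. The solution depends continuously on the datum, locally uniformly in time. If $\vec u_n(0)\wto\vec u(0)$ and $t_n\to t$, then $\vec u_n(t_n)\wto\vec u(t)$.
\end{proposition}

\subsection{The resolution}
From now on we assume that
\begin{equation}\label{H}
\text{either }p\ge3,\quad\text{or }1<p<3\text{ and $\cH$ is replaced by its radial subspace.}
\end{equation}
For stationary $W$ we write $E(W)=E(W,0)$. The following description of the stationary states is contained in \cite{FOR}. We shall recover it from the virial identity.

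\begin{proposition}\label{pr:stat}
The stationary solutions are $0$ and $\pm\Phi$, where $\Phi$ is positive and radial and has nonzero charge. The points $(\pm\Phi,0)$ are the only minimizers of $E$, and $E(\Phi)<0$.
\end{proposition}

Our main result is the following. By time reversal it also holds as $t\to-\infty$, possibly with another limit.

\begin{theorem}[Soliton resolution]\label{th:res}
Let $\alpha\in\R$, assume \eqref{H}, and let $u$ be any solution of \eqref{eq:wave}. There is $W\in\{0,\Phi,-\Phi\}$ with the following property. Write
\[
u(t)=W+v(t)+\tilde q(t)G,
\]
where $v(t)$ is the regular part of $u(t)-W$. Then, as $t\to+\infty$,
\begin{itemize}
\item[(i)] $|\tilde q(t)|+\|v(t)\|_{p+1}\to0$;
\item[(ii)] $\int_{r<bt}(u_t^2+|\nabla v|^2)\to0$ for every $b\in(0,1)$;
\item[(iii)] $\int\big((u_t+v_r)^2+r^{-2}v_\theta^2\big)\to0$ and $\frac12\int(u_t^2+|\nabla v|^2)\to E(\vec u)-E(W)$.
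\end{itemize}
\end{theorem}

Thus $v$ is purely outgoing, concentrates near the light cone, and carries all the excess energy. In particular, there are no time-periodic solutions other than the stationary ones.

\subsection{Selection of the ground state and free radiation}

\begin{theorem}[Generic limit]\label{th:gen}
Assume \eqref{H}. The sets of data for which $W=\Phi$ and $W=-\Phi$ are open in $\cH$, and their union is dense.
\end{theorem}

\begin{remark}
If $E(\vec u)<0$, then $a(u(t))$ never vanishes by \eqref{eq:E}, and $W=\operatorname{sgn}(a(u(0)))\,\Phi$. The exceptional case $W=0$ occurs, for instance, for all data that are odd in $x$.
\end{remark}

For $x\ne0$ we denote the energy density by $e=\frac12(u_t^2+|\nabla u|^2)+F(u)$.

\begin{theorem}[Free radiation]\label{th:scat}
Let either $p>5$ and $k=1$, or $1+\sqrt8<p\le5$ and $k=2$. Let $u$ be a solution with $\int_{r>1}r^ke(0)<\infty$. Then there is a finite-energy solution $u_L$ of $\partial_t^2u_L=\Delta u_L$ such that
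\[
\|\nabla v(t)-\nabla u_L(t)\|_2+\|u_t(t)-\partial_tu_L(t)\|_2\to0\qquad\text{as }t\to+\infty.
\]
\end{theorem}

\subsection{Comparison with earlier work}
Wave equations with a point interaction have been studied when the nonlinearity is also concentrated at the point. Noja and Posilicano \cite{NP} constructed the three-dimensional flow, and Kopylova \cite{Kop} proved convergence to stationary states, following the one-dimensional theory of Komech \cite{Kom}. In that setting the field is free and the problem reduces to an ordinary differential equation for the charge. Equation \eqref{eq:wave} has no such reduction. For the defocusing Schr\"odinger equation with a point interaction, existence, uniqueness and orbital stability of the standing waves are proved in \cite{FOR}.

The closest analogue of our results concerns the defocusing energy-critical wave equation in $\R^3$ with a trapping potential. Jia, Liu and Xu \cite{JLX} proved that \emph{radial} solutions approach the set of steady states modulo radiation, and a single steady state for generic potentials. Jia, Liu, Schlag and Xu \cite{JLSX1,JLSX2} showed that scattering to an unstable state is exceptional; Theorem \ref{th:gen} is modelled on their work. Resolution for all radial or equivariant data was obtained for the focusing critical equation and for exterior wave maps in \cite{DKM,JL,KLS}. For the focusing critical equation without symmetry, \cite{DJKM} gives a resolution along a sequence of times. We know of no earlier large-data asymptotic result for \eqref{eq:wave}, even for radial solutions.

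Without point interaction there is no nonzero stationary state. In that case the description of the radiation in Theorem \ref{th:res} is due to Li, Shen and Wei \cite{LSW} for $p>3$. The hypotheses of Theorem \ref{th:scat} come from the scattering theorems of \cite{GV,LSW,WY}, which we use.

Some of our tools have clear precedents. The inward and outward energies of Section \ref{ss:ext} are those of Shen \cite{Shen}, and the absorption of the unfavourable two-dimensional Morawetz term by the nonlinearity comes from \cite{LSW}. Reducing a static equation to first order goes back to Bogomol'nyi \cite{Bog}. The linearization of such a reduction is the Darboux factorization, which is combined with virial estimates near a kink in \cite{KMMV}. What is new here is a nonlinear version of this idea, valid at all amplitudes and for non-radial solutions.

\section{Proofs of the main results}\label{sec:proofs}

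All identities below are first derived for the strong solutions of Appendix \ref{app}. The resulting estimates pass to the limit by Proposition \ref{pr:cauchy}. For $R\ge1$ we define the local energy
\[
E_R(\vec u)=E(\vec u)-\int_{r>R}e .
\]
It is nondecreasing in $R$ and tends to $E$. By \eqref{eq:E},
\begin{equation}\label{eq:ER}
E_R(\vec u)=\frac12\int_{r<R}(u_t^2+|\nabla\varphi|^2)+\text{a weakly continuous functional}.
\end{equation}

\subsection{Estimates away from the origin}\label{ss:ext}
This subsection holds for all $p>1$, without symmetry. The inequalities of Young and H\"older give
\begin{equation}\label{eq:young}
\frac{u^2}{r^2}\le\eps F(u)+C_\eps r^{-2-2\kappa},\qquad \int_{r>R}\frac{u^2}{r^2}\le CR^{-4/(p+1)}.
\end{equation}
For a weight $\phi(t,r)$ that vanishes near $r=0$ we have
\begin{equation}\label{eq:flux}
\frac d{dt}\int\phi e=\int(\phi_te-\phi_ru_tu_r).
\end{equation}
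We put
\[
\ell=e+u_tu_r=\tfrac12(u_t+u_r)^2+\tfrac12r^{-2}u_\theta^2+F(u).
\]
By \eqref{eq:young} we can fix $C_0$ so large that
\begin{align*}
P&:=\frac{u_\theta^2}{2r^2}+F(u)-\frac{u^2}{8r^2}+C_0r^{-2-2\kappa}\ge\frac{u_\theta^2}{2r^2}+\frac12F(u),\\
S&:=\frac{u_\theta^2}{r^2}+\frac{p-1}2F(u)-\frac{u^2}{4r^2}+(1+2\kappa)C_0r^{-2-2\kappa}\ge0 .
\end{align*}
For $I=[t_1,t_2]$ let $\cB(I)=\|u_t(t_1)\|_2+\|u_t(t_2)\|_2\le C$.

\begin{lemma}\label{le:mor}
For $1\le R<R'$ and every compact interval $I$,
\begin{align}
\int_I\int_{r>R}\frac Pr\,dx\,dt&\le C\big(\cB(I)+|I|R^{-1-2\kappa}\big),\label{eq:mor1}\\
\int_I\int_{R<r<R'}\Big(e+\frac{u^2}{r^2}\Big)dx\,dt&\le C\big(R'\cB(I)+|I|R^{-2\kappa}\big).\label{eq:mor2}
\end{align}
\end{lemma}

\begin{proof}
The function $\psi=r^{1/2}u$ solves
\begin{equation}\label{eq:psi}
\psi_{tt}-\psi_{rr}=r^{-2}(\psi_{\theta\theta}+\tfrac14\psi)-r^{-(p-1)/2}f(\psi).
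\end{equation}
For weights $\phi(r),\sigma(r)$ vanishing near $0$, integration by parts gives
\begin{align*}
-\frac d{dt}\iint&\psi_t(\phi\psi_r+\sigma\psi)\,dr\,d\theta
=\iint\Big[\Big(\frac{\phi'}2-\sigma\Big)\psi_t^2+\Big(\frac{\phi'}2+\sigma\Big)\psi_r^2-\frac{\sigma''}2\psi^2\\
&+\Big(\frac\phi r+\sigma-\frac{\phi'}2\Big)\frac{\psi_\theta^2-\frac14\psi^2}{r^2}
+\Big(\frac{p-1}2\frac\phi r-\phi'+(p+1)\sigma\Big)rF(u)\Big]dr\,d\theta .
\end{align*}
Take $\xi=(1-\frac R{2r})_+$, $\phi=\xi^n$ and $\sigma=(\frac12-\eps\phi)\phi'$. Here $n\ge4$ is fixed so that $(n-3)\frac{p+1}2\ge n-1$, and then $\eps>0$ is taken small.

Since $0\le r\phi'\le n$ and $\phi+r\phi'\ge\xi^{n-1}$, the coefficients of $\psi_t^2$, $\psi_r^2$, $r^{-2}\psi_\theta^2$ and $rF(u)$ are respectively at least
\[
\eps\phi\phi',\qquad \tfrac12\phi',\qquad \tfrac{\phi}{2r},\qquad \tfrac{p-1}{4r}\,\xi^{n-1}.
\]
The terms containing $\psi^2$ are bounded by
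\[
C\xi^{n-3}r^{-2}u^2\le\tfrac{p-1}8\xi^{n-1}F(u)+Cr^{-2-2\kappa}\mathbf 1_{r>R/2},
\]
and the last function has integral $CR^{-1-2\kappa}$ with respect to $dr\,d\theta$. The differentiated quantity is at most $C\|u_t\|_2$ in absolute value.

We have $\xi\ge\frac12$ for $r>R$ and $\phi\phi'\ge c/R$ for $R<r<2R$. Integrating over $I$ and using \eqref{eq:young}, we obtain \eqref{eq:mor1}, and also \eqref{eq:mor2} for $R'=2R$. The general case follows by summing over dyadic annuli.
\end{proof}

The outward and inward energy densities are
\[
e_\pm=\tfrac14\Big(u_t\mp\big(u_r+\tfrac u{2r}\big)\Big)^2+\tfrac12P\ge0 .
\]
They satisfy
\begin{equation}\label{eq:epm}
e_++e_-=e+\frac{uu_r}{2r}+C_0r^{-2-2\kappa},\qquad \ell\le4e_-+\frac{u^2}{4r^2}.
\end{equation}
The next lemma says that energy which is moving outward at a large radius never comes back. Let $\beta=(1+2\kappa)^{1/3}>1$.

\begin{lemma}\label{le:noreturn}
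For $R\ge2$ and all $t_1\le t_2$,
\[
\int_{r>R^\beta}e_+(t_1)\le\int_{r>R}e_+(t_2)+\frac C{\log R}.
\]
\end{lemma}

\begin{proof}
Write $O(t,R)=\int_{r>R}e_+(t)$. Multiplying \eqref{eq:psi} by $\frac12\phi(r)(\psi_t-\psi_r)$ gives
\[
\frac d{dt}\int\phi e_+=\int\phi'(e_+-P)+\frac12\int\frac\phi rS\ge-\int\phi'P
\]
for bounded nondecreasing $\phi\ge0$ vanishing near $0$. Choose $\phi$ to increase from $0$ to $1$ on $[R,R^\beta]$, linearly in $\log r$. Then \eqref{eq:mor1} yields
\begin{equation}\label{eq:stepA}
O(\tau,R^\beta)\le O(t,R)+\frac C{\log R}\qquad\text{if }0\le t-\tau\le R^{\beta^3}.
\end{equation}

Let $R_j=R^{\beta^j}$ and $\tau_0=t_1$. Suppose that $\tau_j\in[t_1,t_2]$ has been defined and that $t_2-\tau_j>R_{j+3}$. By \eqref{eq:mor2} there is $\tau_{j+1}\in[\tau_j,\tau_j+R_{j+3}]$ such that
\[
\int_{R_j<r<R_{j+2}}e_+(\tau_{j+1})\le C\Big(\frac{R_{j+2}}{R_{j+3}}+R_j^{-2\kappa}\Big)\le\frac C{\log R_j}.
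\]
Together with \eqref{eq:stepA}, this gives
\[
O(\tau_j,R_{j+1})\le O(\tau_{j+1},R_{j+2})+\frac C{\log R_j}.
\]
Since $R_j\to\infty$, we reach an index $j$ with $t_2-\tau_j\le R_{j+3}$. For this index \eqref{eq:stepA} gives $O(\tau_j,R_{j+1})\le O(t_2,R)+C/\log R_j$. Adding up the inequalities proves the lemma, because $\sum_j1/\log R_j\le C/\log R$.
\end{proof}

\begin{corollary}\label{co:mono}
Let $\mathcal K\subset\cH$ be compact. There is a function $\eta(R)$, tending to $0$ as $R\to\infty$, such that all solutions with $\vec u(0)\in\mathcal K$ satisfy, for $R\ge2$,
\begin{align}
\int_{r>R}\ell(t)&\le\eta(R)&&(t\ge0),\label{eq:ellsmall}\\
E_R(\vec u(t_2))&\le E_{R^\beta}(\vec u(t_1))+\eta(R)&&(0\le t_1\le t_2).\label{eq:mono}
\end{align}
\end{corollary}

\begin{proof}
Time reversal exchanges $e_+$ and $e_-$. Hence Lemma \ref{le:noreturn} gives, for $t\ge0$,
\[
\int_{r>R^\beta}e_-(t)\le\int_{r>R}e_-(0)+\frac C{\log R},
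\]
and the right-hand side tends to $0$ uniformly on $\mathcal K$. By \eqref{eq:epm} and \eqref{eq:young}, we obtain \eqref{eq:ellsmall}, and also $\int_{r>R}(e-e_+)(t)\to0$ uniformly for $t\ge0$. Now \eqref{eq:mono} follows from Lemma \ref{le:noreturn} and the conservation of $E$.
\end{proof}

\subsection{A nonlinear virial identity}
Let $s=\log r$. A radial function $r^{-\kappa}Y(s)$ solves \eqref{eq:ell} if and only if
\begin{equation}\label{eq:kpp}
Y''-2\kappa Y'+\kappa^2Y-f(Y)=0 .
\end{equation}
This is the equation of Fisher--KPP fronts at the critical speed \cite{KPP}. Its positive equilibrium is $y_*=\kappa^\kappa$.

\begin{lemma}\label{le:g}
Equation \eqref{eq:kpp} has a solution $Y$ with $Y'>0$, $Y(-\infty)=0$ and $Y(+\infty)=y_*$. Define an odd function $g$ by
\[
g(Y)=\kappa Y-Y'\quad\text{on }(0,y_*),\qquad g(y)=\kappa y\quad\text{for }y\ge y_* .
\]
Then $g$ is Lipschitz, and the following hold.
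\begin{itemize}
\item[(i)] $0\le g'\le\kappa\sqrt p$.
\item[(ii)] $y^{(p-1)/2}\le g(y)/y<\kappa$ for $0<y<y_*$.
\item[(iii)] $f(y)-\kappa g(y)-(g(y)-\kappa y)g'(y)=H'(y)$ for almost every $y$, where $H$ is even, vanishes on $[-y_*,y_*]$, and satisfies $0\le H\le F$.
\end{itemize}
\end{lemma}

\begin{proof}
The equilibrium $y_*$ is a saddle. Let $Y$ be the branch of its stable manifold with $Y<y_*$ and $Y'>0$ for large $s$. The function $U=e^{-\kappa s}Y$ satisfies $U''=Y^{p-1}U$ as long as it is positive, and it tends to $0$ at $+\infty$. So $U$ is convex and decreasing, and it stays positive as $s$ decreases. At a largest zero of $Y'$ we would have $Y''\ge0$, whereas \eqref{eq:kpp} gives $Y''=Y^p-\kappa^2Y<0$. Thus $0<Y'<\kappa Y$ and $0<Y<y_*$. Therefore $Y$ is global, and its limit at $-\infty$ is the equilibrium $0$.

The function $\Psi=e^{-\kappa s}Y'=U'+\kappa U$ is positive, tends to $0$ at $+\infty$, and solves $\Psi''=pY^{p-1}\Psi$. It is therefore decreasing. Hence $m=g'(Y)=-\Psi'/\Psi$ is positive, and
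\[
m'=m^2-pY^{p-1}\ge m^2-p\kappa^2 .
\]
If $m>\kappa\sqrt p$ at some point, then $m$ blows up at a finite $s$. This proves (i).

Similarly, $h=g(Y)/Y=-U'/U$ is positive and solves $h'=h^2-Y^{p-1}$. Suppose that $h'(s_0)<0$. Since $Y$ increases, $h'\le h'(s_0)$ on $[s_0,\infty)$, which contradicts $h>0$. So $h'\ge0$, which gives (ii).

Differentiating $g(Y)=\kappa Y-Y'$ and using \eqref{eq:kpp} gives (iii) on $(0,y_*)$. For $y>y_*$, (iii) holds with $H'(y)=f(y)-\kappa^2y\in[0,f(y)]$.
\end{proof}

We now fix an exponent $\nu$ such that
\begin{equation}\label{eq:nu}
0<\nu<\kappa,\qquad 1+\nu>\kappa\sqrt p .
\end{equation}
This is possible for every $p>1$, since $p\kappa^2=\kappa(\kappa+2)<(\kappa+1)^2$. When $p\ge3$, that is $\kappa\le1$, we take $\nu=0.74\,\kappa$. Then
\[
(1+\nu)^2-p\kappa^2=1-0.52\,\kappa-0.4524\,\kappa^2>0,
\]
so \eqref{eq:nu} holds, and in addition
\begin{equation}\label{eq:nu2}
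\nu\ge\kappa/2,\qquad 1-\nu^2\ge0.4524>\tfrac49 .
\end{equation}

The interaction between the radial and non-radial parts of a solution will be expressed through the functions
\begin{gather*}
V(y,\zeta)=F(y+\zeta)-F(y)-f(y)\zeta\ge0,\\
\mathcal R(y,\zeta)=g(y)V_y+(1+\nu)(\zeta V_\zeta-2V).
\end{gather*}
Note that $V_\zeta=f(y+\zeta)-f(y)$ and $V_y=V_\zeta-f'(y)\zeta$.

\begin{lemma}\label{le:R}
If $p\ge3$, then $\mathcal R(y,\zeta)\ge-\frac49\zeta^2$ for all $y,\zeta\in\R$.
\end{lemma}

\begin{proof}
By symmetry we may assume $y\ge0$. Since $V$ is homogeneous of degree $p+1$ and $\kappa(p+1)=2+2\kappa$,
\[
\mathcal R=(1+\nu-\kappa)\zeta V_\zeta+2(\kappa-\nu)V-(\kappa y-g(y))V_y .
\]
The first two terms are nonnegative, and the third vanishes unless $0<y<y_*$. In that range write $\kappa y-g(y)=\tau y$. By Lemma \ref{le:g}(ii), $0<\tau<\kappa$ and $y^{p-1}\le(\kappa-\tau)^2$. We claim that
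\begin{equation}\label{eq:taylor}
yV_y\le\frac{p(p-1)}2y^{p-1}\zeta^2+\frac{p-2}2\,\zeta V_\zeta .
\end{equation}
We have $V_y=\int_0^\zeta(\zeta-\sigma)f''(y+\sigma)\,d\sigma$. For $\zeta\le0$ this is at most $\frac12f''(y)\zeta^2$, because $f''$ is increasing. For $\zeta>0$ we use $f'''(y+\sigma)\le(p-2)f''(y+\sigma)/y$ and obtain
\[
V_y-\tfrac12f''(y)\zeta^2=\int_0^\zeta\frac{(\zeta-\sigma)^2}2f'''(y+\sigma)\,d\sigma\le\frac{(p-2)\zeta}{2y}V_y\le\frac{p-2}{2y}\,\zeta V_\zeta .
\]
This proves \eqref{eq:taylor}. By \eqref{eq:nu2}, $\tau\frac{p-2}2\le1-\frac\kappa2\le1+\nu-\kappa$. Consequently
\[
\mathcal R\ge-\frac p\kappa\,\tau(\kappa-\tau)^2\zeta^2\ge-\frac4{27}\,p\kappa^2\zeta^2\ge-\frac49\zeta^2,
\]
since $p\kappa^2=\kappa(\kappa+2)\le3$.
\end{proof}

Given $\vec u\in\cH$, set
\[
\bar u=\langle u\rangle,\qquad z=u-\bar u,\qquad y=r^\kappa\bar u,\qquad w=r\bar u_r+r^{-\kappa}g(y),
\]
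and define
\[
\cD_R(\vec u)=\int_{r<R}r^{2\nu}\Big(\bar u_t^2+\frac{w^2+z^2}{r^2}\Big).
\]
Since $\nu>0$ and $g$ is Lipschitz, $\cD_R$ is continuous and weakly lower semicontinuous on $\cH$. It is nondecreasing in $R$.

\begin{proposition}\label{pr:virial}
Assume \eqref{H}. For every solution, every $R\ge1$ and every compact interval $I$,
\begin{equation}\label{eq:virial}
\int_I\cD_R(\vec u(t))\,dt\le C\big(R^{1+2\nu}\cB(I)+|I|R^{-2(\kappa-\nu)}\big).
\end{equation}
\end{proposition}

\begin{proof}
For $r>0$ the equation reads $r^2u_{tt}=u_{ss}+u_{\theta\theta}-r^2f(u)$. We use the multiplier
\[
\Lambda=w+z_s+(1+\nu)z .
\]
The derivative $\partial_t\big(r^{2\nu+2}\langle u_t\Lambda\rangle\big)$ is the sum of the following four terms.

\emph{The kinetic term.} Since $w_t=\bar u_{st}+g'(y)\bar u_t$,
\[
r^{2\nu+2}\langle u_t\Lambda_t\rangle=\partial_s\big[\tfrac12r^{2\nu+2}\langle u_t^2\rangle\big]-(1+\nu-g'(y))\,r^{2\nu+2}\bar u_t^2 .
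\]

\emph{The radial term.} We have $y_s=\kappa y-g(y)+r^\kappa w$. Lemma \ref{le:g}(iii) therefore gives the factorization
\[
\bar u_{ss}-r^2f(\bar u)=w_s-g'(y)w-r^{-\kappa}H'(y).
\]
Moreover $r^\kappa wH'(y)=\partial_sH(y)$, because $g(y)=\kappa y$ wherever $H'(y)\neq0$. Hence
\begin{align*}
r^{2\nu}\big(\bar u_{ss}-r^2f(\bar u)\big)w={}&\partial_s\big[\tfrac12r^{2\nu}w^2-r^{2\nu-2\kappa}H(y)\big]\\
&-(\nu+g'(y))r^{2\nu}w^2-2(\kappa-\nu)r^{2\nu-2\kappa}H(y).
\end{align*}

\emph{The linear non-radial term.} With $Z=r^\nu z$,
\begin{align*}
r^{2\nu}\langle(z_{ss}+z_{\theta\theta})\Lambda\rangle
={}&\big\langle(Z_{ss}-2\nu Z_s+\nu^2Z+Z_{\theta\theta})(Z_s+Z)\big\rangle\\
={}&\partial_s\big\langle\tfrac12Z_s^2+ZZ_s+(\tfrac12\nu^2-\nu)Z^2-\tfrac12Z_\theta^2\big\rangle\\
&-\big\langle(1+2\nu)Z_s^2+Z_\theta^2-\nu^2Z^2\big\rangle .
\end{align*}

\emph{The interaction term.} Evaluate $V$ and its derivatives at $(\bar u,z)$. Then $f(u)-f(\bar u)=V_\zeta$, and $\langle V_\zeta\rangle=\langle V_y\rangle$ because $\langle z\rangle=0$. By homogeneity,
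\begin{align*}
-r^{2\nu+2}\langle(f(u)-f(\bar u))\Lambda\rangle
&=-r^{2\nu+2}\big\langle\partial_sV+r^{-\kappa}g(y)V_y+(1+\nu)zV_\zeta\big\rangle\\
&=-\partial_s\big[r^{2\nu+2}\langle V\rangle\big]-r^{2\nu-2\kappa}\langle\mathcal R(y,r^\kappa z)\rangle .
\end{align*}

In the radial case the last two terms vanish. If $p\ge3$, Lemma \ref{le:R} and the inequality $\langle Z_\theta^2\rangle\ge\langle Z^2\rangle$ give
\[
\langle Z_\theta^2-\nu^2Z^2\rangle+r^{2\nu-2\kappa}\langle\mathcal R(y,r^\kappa z)\rangle\ge\big(1-\nu^2-\tfrac49\big)r^{2\nu}\langle z^2\rangle .
\]
By \eqref{eq:nu}, \eqref{eq:nu2} and Lemma \ref{le:g}(i), we conclude in both cases that
\begin{equation}\label{eq:div}
\partial_t\big(r^{2\nu+2}\langle u_t\Lambda\rangle\big)\le\partial_s\mathcal F-c\,r^{2\nu}\big(r^2\bar u_t^2+w^2+\langle z^2\rangle\big).
\end{equation}
Here $\mathcal F$ is the sum of the four quantities differentiated in $s$. Since $|g(y)|\le\kappa|y|$, $H\le F$ and $\langle V\rangle=\langle F(u)\rangle-F(\bar u)$,
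\[
|\mathcal F|\le Cr^{2\nu+2}\langle e+u^2/r^2\rangle .
\]

Multiply \eqref{eq:div} by $\chi(r/\delta)(1-\chi(r/R))$ and integrate in $s$ and $t$, recalling that $dx=r^2\,ds\,d\theta$. The inner cutoff contributes at most $C\int_I\int_{\delta<r<2\delta}r^{2\nu}(e+u^2/r^2)$. This tends to $0$ with $\delta$, because $\nu>0$ and $u$ is bounded in $X$. By \eqref{eq:mor2}, the outer cutoff contributes at most
\[
CR^{2\nu}\big(R\,\cB(I)+|I|R^{-2\kappa}\big).
\]
Finally $\|\Lambda\|_{L^2(r<2R)}\le CR$, so the terms at the endpoints of $I$ are at most $CR^{1+2\nu}\cB(I)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:stat}]
For a stationary solution, \eqref{eq:virial} gives $\cD_R\le CR^{-2(\kappa-\nu)}$, and so $\cD_R=0$ for all $R$. Thus $u$ is radial and $y_s=\kappa y-g(y)$. The solutions of this Lipschitz equation are the translates of $\pm Y$, zero, and the constants with $|y|\ge y_*$. The latter give $u\notin X$. Hence $u=0$ or $u=\pm U_\mu$, where
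\[
U_\mu(r)=r^{-\kappa}Y(\log\mu r)=\mu^\kappa U_1(\mu r),\qquad\mu>0 .
\]
A stationary solution agrees near the origin with an element of $D(-\Delta_\alpha)$, by Appendix \ref{app}. By \eqref{eq:G}, a stationary $U_\mu$ therefore equals $q(\frac1{2\pi}\log\frac1r+\alpha)+o(1)$ as $r\to0$. Here $q>0$, since $U_\mu$ is positive and decreasing. Replacing $\mu$ by $\mu'$ replaces $\alpha$ by $\alpha-\frac1{2\pi}\log(\mu'/\mu)$ in this expansion. So at most one value of $\mu$ is possible.

On the other hand, $E$ attains its infimum, which is negative because $E(\eps G,0)<0$ for small $\eps>0$. Every minimizer is a nonzero stationary solution. In the radial class one sees this by averaging the test functions over rotations.
\end{proof}

\subsection{Rigidity and trapping}
Bounded subsets of $\cH$ are weakly metrizable and relatively weakly compact. We use this together with Proposition \ref{pr:cauchy} without further mention. We shall need two consequences of Proposition \ref{pr:virial}.

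First, taking $R=T^{1/(1+2\kappa)}$ in \eqref{eq:virial} gives
\begin{equation}\label{eq:sublin}
\int_{-2T}^{2T}\cD_R(\vec u(t))\,dt\le CT^{1-\eps_0},\qquad\eps_0=\frac{2(\kappa-\nu)}{1+2\kappa}>0 .
\end{equation}
Second, for solutions $u_n$ with $\vec u_n(0)\wto\vec u(0)$ and radii $R_n\to\infty$,
\begin{equation}\label{eq:limstat}
\int_0^1\cD_{R_n}(\vec u_n(t))\,dt\to0\quad\Longrightarrow\quad u\text{ is stationary}.
\end{equation}
Indeed, by Fatou's lemma $\bar u_t$ and $z$ vanish for $t\in[0,1]$, and hence so does $u_t$.

These averaged statements do not exclude rare excursions away from the unstable state $0$. The next lemma does.

\begin{lemma}\label{le:liouville}
Let $\Omega\subset\cH$ be weakly compact and invariant under the flow in both time directions. Suppose that $E\le0$ on $\Omega$ and that $(\pm\Phi,0)\notin\Omega$. Then $\Omega\subset\{0\}$.
\end{lemma}

\begin{proof}
Let $u$ be a solution with trajectory in $\Omega$, and let $a(t)=a(u(t))$. By \eqref{eq:E},
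\begin{equation}\label{eq:small}
\|u_t\|_2^2+\|u\|_{p+1}^{p+1}\le Ca^2 .
\end{equation}
Testing the equation with $G$ gives $\ddot a=\lambda a-4\pi\lambda\int f(u)G$. Hence $|\ddot a-\lambda a|\le C|a|^{2p/(p+1)}$. The exponent is larger than $1$, so there is $\delta>0$ such that $(a^2)''\ge\lambda a^2$ whenever $|a|\le\delta$. If $|a|\le\delta$ on an interval of length $L$, then at its midpoint
\begin{equation}\label{eq:mid}
\|u_t\|_2^2\le Ca^2\le\frac{C\delta^2}{\cosh(\sqrt\lambda L/2)}.
\end{equation}

Call an integer $j$ \emph{bad} if $\max_{[j,j+1]}|a|\ge\delta$. There are $R_0,c_0>0$ such that $\int_j^{j+1}\cD_{R_0}\,dt\ge c_0$ for every bad $j$. Otherwise, by \eqref{eq:limstat}, a sequence of translates of $u$ would converge weakly to a stationary solution in $\Omega$ with $|a|\ge\delta$, and there is none.

Let $T$ be a large integer. By \eqref{eq:sublin}, at most $CT^{1-\eps_0}$ integers in $[-2T,2T)$ are bad. So each of $[-2T,-T]$ and $[T,2T]$ contains an interval of length $cT^{\eps_0}$ on which $|a|\le\delta$. Let $t_-$ and $t_+$ be their midpoints and let $I=[t_-,t_+]$. By \eqref{eq:mid}, $\cB(I)\le Ce^{-cT^{\eps_0}}$. We apply \eqref{eq:virial} on $I$ with $R=T^{1/(\kappa-\nu)}$:
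\[
\int_{-T}^T\cD_R\,dt\le CT^{(1+2\nu)/(\kappa-\nu)}e^{-cT^{\eps_0}}+CT^{-1}.
\]
The right-hand side tends to $0$. Therefore $u$ is stationary, and $u=0$.
\end{proof}

To pass from weak to strong convergence we use the dilation identity. It expresses the time average of the local energy through the weakly continuous functional
\[
K_R(u)=\frac{5-p}2\int_{r<R}F(u)-\frac{q^2}{4\pi}.
\]

\begin{lemma}\label{le:dil}
For $R\ge1$ and every compact interval $I$,
\[
\Big|\int_I\big(E_R(\vec u)-K_R(u)\big)\,dt\Big|\le C\big(R+|I|R^{-2\kappa}\big).
\]
\end{lemma}

\begin{proof}
Let $\phi=1-\chi(r/R)$, and write $\approx$ for equality up to an error $O\big(\int_{R<r<2R}(e+u^2/r^2)\big)$. For a strong solution, $ru_r\to-q/2\pi$ and $u_\theta\to0$ in $L^2(d\theta)$ as $r\to0$. Hence
\[
\lim_{\delta\to0}\int_{r>\delta}\phi\,ru_r\Delta u\approx-\frac12\lim_{\delta\to0}\int_{r=\delta}(r^2u_r^2-u_\theta^2)\,d\theta=-\frac{q^2}{4\pi}.
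\]
It follows that
\[
\frac d{dt}\int\phi\,u_t\,ru_r\approx\int_{r<R}\big(2F(u)-u_t^2\big)-\frac{q^2}{4\pi}.
\]
Testing the equation with $\phi u$ gives
\[
\frac d{dt}\int\phi\,u_tu\approx\int_{r<R}\big(u_t^2-(p+1)F(u)\big)-\cQ_\alpha(u)+\int_{r>R}|\nabla u|^2 .
\]
Therefore
\begin{equation}\label{eq:dil}
\frac d{dt}\int\phi\,u_t\big(ru_r+\tfrac12u\big)\approx K_R(u)-E_R(\vec u).
\end{equation}
The differentiated integral is $O(R)$, and \eqref{eq:mor2} bounds the errors.
\end{proof}

\begin{lemma}\label{le:trap}
Let $u_n$ be solutions whose data lie in a compact subset of $\cH$. Suppose that $t_n\ge0$ and $\vec u_n(t_n)\wto(W,0)$, with $W$ stationary.
\begin{itemize}
\item[(i)] If $s_n-t_n\to\infty$, then $\limsup_nE_R(\vec u_n(s_n))\le E(W)$ for every $R\ge1$.
\item[(ii)] If $s_n\ge t_n$, then every weak limit point of $\vec u_n(s_n)$ has energy at most $E(W)$.
\item[(iii)] If $W=\pm\Phi$, then $\vec u_n(s_n)\wto(W,0)$ whenever $s_n\ge t_n$.
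\end{itemize}
\end{lemma}

\begin{proof}
Fix $\rho\ge R+1$ and $L>0$. By \eqref{eq:mono}, for large $n$,
\[
E_R(\vec u_n(s_n))\le\frac1L\int_{t_n}^{t_n+L}E_{\rho^\beta}(\vec u_n(t))\,dt+\eta(\rho).
\]
For every fixed $t$ we have $K_{\rho^\beta}(u_n(t_n+t))\to K_{\rho^\beta}(W)$. Applying Lemma \ref{le:dil} to $u_n$ and to $W$, we get
\[
\limsup_nE_R(\vec u_n(s_n))\le E_{\rho^\beta}(W,0)+C\big(\rho^\beta/L+\rho^{-2\kappa\beta}\big)+\eta(\rho).
\]
Letting $L\to\infty$ and then $\rho\to\infty$ proves (i).

Along a subsequence on which $s_n-t_n$ is bounded, $\vec u_n(s_n)\wto(W,0)$. Along one on which $s_n-t_n\to\infty$, we use (i) and the weak lower semicontinuity of $E_R$. This proves (ii).

If $W=\pm\Phi$, then by (ii) and Proposition \ref{pr:stat} all the limit points belong to $\{(\Phi,0),(-\Phi,0)\}$. Hence, for large $n$, the continuous function $a(u_n(t))$ has no zero on $[t_n,\infty)$. It keeps the sign of $a(W)$, and (iii) follows.
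\end{proof}

\subsection{Resolution}

\begin{proof}[Proof of Theorem \ref{th:res}]
\emph{Step 1: weak convergence.} Let $\Omega$ be the set of weak limit points of $\vec u(t)$ as $t\to+\infty$. It is weakly compact and invariant. By \eqref{eq:sublin} there are $t_n\to\infty$ and $R_n\to\infty$ with $\int_{t_n}^{t_n+1}\cD_{R_n}\,dt\to0$. So $\Omega$ contains a stationary point, by \eqref{eq:limstat}.

If $\Omega$ contains $(W,0)$ with $W=\pm\Phi$, Lemma \ref{le:trap}(iii) with $u_n=u$ gives $\Omega=\{(W,0)\}$. Otherwise $0\in\Omega$. Then $E\le0$ on $\Omega$ by Lemma \ref{le:trap}(ii), and $\Omega=\{0\}$ by Lemma \ref{le:liouville}. In both cases $\vec u(t)\wto(W,0)$ with $W$ stationary.

\emph{Step 2: strong local convergence.} Lemma \ref{le:trap}(i) gives $\limsup_{t\to\infty}E_{R'}(\vec u(t))\le E(W)$ for every $R'$. For $R<R'$, weak lower semicontinuity then gives
\[
\limsup_{t\to\infty}E_R(\vec u(t))\le E(W)-\int_{R<r<R'}\big(\tfrac12|\nabla W|^2+F(W)\big).
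\]
Letting $R'\to\infty$, we find $\limsup_{t\to\infty}E_R(\vec u(t))\le E_R(W,0)$. By \eqref{eq:ER},
\begin{equation}\label{eq:local}
\int_{r<R}(u_t^2+|\nabla v|^2)\to0,\qquad E_R(\vec u(t))\to E_R(W,0).
\end{equation}
Weak convergence also gives $\tilde q\to0$ and $v\to0$ in $L^{p+1}_{\rm loc}$. The region $r>R$ is controlled by \eqref{eq:ellsmall}. This proves (i) and the first limit in (iii). The second limit in (iii) follows from \eqref{eq:local}, \eqref{eq:ellsmall} and the identity $\int_{r>R}e=E-E_R$.

\emph{Step 3: the interior of the cone.} Fix $\eps\in(0,\frac12)$ and $R\ge1$, and let $T\to\infty$. By \eqref{eq:mor2} there is $t_1\in[\eps T,2\eps T]$ with
\[
\int_{R<r<2\eps^2T}e(t_1)\le C(\eps+R^{-2\kappa}).
\]
By \eqref{eq:local},
\[
E_{2\eps^2T}(\vec u(t_1))\le E(W)+C(\eps+R^{-2\kappa})+o(1).
\]
We apply \eqref{eq:flux} on $[t_1,T]$ with $\phi=\chi\big((r-t+t_1)/(\eps^2T)\big)$. By \eqref{eq:ellsmall},
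\[
\frac d{dt}\int\phi e=-\int\phi_r\,\ell\ge-\frac{C\eta(\eps^2T)}{\eps^2T}.
\]
Hence $E_{T-t_1}(\vec u(T))\le E_{2\eps^2T}(\vec u(t_1))+o(1)$. Since $T-t_1\ge(1-2\eps)T$, letting $R\to\infty$ and $\eps\to0$ gives
\[
\limsup_{T\to\infty}E_{bT}(\vec u(T))\le E(W)\qquad\text{for every }b\in(0,1).
\]
Together with \eqref{eq:local}, this yields $\limsup_{T\to\infty}\int_{R<r<bT}e(T)\le E(W)-E_R(W,0)$. The right-hand side tends to $0$ as $R\to\infty$, and (ii) follows.
\end{proof}

\subsection{Generic limit}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Write $W(u)$ for the limit of a solution $u$. If $\vec u_n(0)\to\vec u(0)$, continuous dependence provides times $t_n\to\infty$ such that
\begin{equation}\label{eq:tn}
\sup_{[0,t_n]}\|\vec u_n-\vec u\|_\cH\to0,\qquad\text{and hence}\qquad\vec u_n(t_n)\wto(W(u),0).
\end{equation}
If $W(u)=\pm\Phi$, Lemma \ref{le:trap}(iii) shows that $W(u_n)=W(u)$ for large $n$. This proves openness.

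For density, suppose that $W(u)=0$. Let $\eps>0$ be small, and choose $T$ such that $\|u(t)\|_{p+1}\le\eps$ for $t\ge T$. Put $\mu=\sqrt\lambda$, and let $u_n$ be the solution with
\[
\vec u_n(T)=\vec u(T)+n^{-1}(G,\mu G).
\]
Then $\vec u_n(0)\to\vec u(0)$. It suffices to show that $W(u_n)\ne0$ for large $n$. Suppose instead that $W(u_n)=0$ along a subsequence, to which we restrict.

Take $t_n$ as in \eqref{eq:tn}. Let $\Omega$ be the set of all weak limits of sequences $\vec u_{n_j}(s_j)$ with $n_j\to\infty$ and $s_j\ge t_{n_j}$. This set is weakly compact. It is invariant, because such a limit is $0$ unless $s_j-t_{n_j}\to\infty$. By Lemma \ref{le:trap}(ii), $E\le0$ on $\Omega$. It does not contain $(\pm\Phi,0)$, since Lemma \ref{le:trap}(iii) would then give $W(u_{n_j})=\pm\Phi$ for large $j$. So $\Omega=\{0\}$ by Lemma \ref{le:liouville}. Using local compactness, \eqref{eq:ellsmall} and \eqref{eq:tn}, we conclude that for large $n$
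\[
\sup_{t\ge T}\|u_n(t)\|_{p+1}\le2\eps .
\]

Fix such an $n$, and let $d=u_n-u$ and $\mathcal E=H^1_\alpha\times L^2$. Since $d_t$ is bounded in $L^2$ and $d$ is bounded in $X$, the norm $\|\vec d(t)\|_{\mathcal E}$ grows at most linearly. We have $d_{tt}-\Delta_\alpha d=N$, where $N=f(u)-f(u_n)$. By \eqref{eq:lip} and interpolation, there is $\sigma=\sigma(p)>0$ such that
\[
\|N(t)\|_2\le C\eps^\sigma\|\vec d(t)\|_{\mathcal E}\qquad(t\ge T).
\]
Let $\mathsf S(t)$ be the linear wave group of $-\Delta_\alpha$ on $\mathcal E$, and let $\Pi$ be the spectral projection onto its unstable eigenvector $(G,\mu G)$. Then $\mathsf S(t)\Pi=e^{\mu t}\Pi$, and $\|\mathsf S(t)(1-\Pi)\|\le C(1+t)$ for $t\ge0$ by the spectral theorem. Since $(1-\Pi)\vec d(T)=0$ and $\vec d$ grows at most linearly,
\[
\vec d(t)=\int_T^t\mathsf S(t-\tau)(1-\Pi)(0,N(\tau))\,d\tau-\int_t^\infty e^{\mu(t-\tau)}\Pi(0,N(\tau))\,d\tau .
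\]
The finite number $A=\sup_{t\ge T}e^{-\mu t/2}\|\vec d(t)\|_{\mathcal E}$ therefore satisfies $A\le C\eps^\sigma A$, with $C$ independent of $\eps$, $T$ and $n$. For small $\eps$ this forces $d=0$, a contradiction.
\end{proof}

\subsection{Free radiation}
We use the following known result for the equation without point interaction,
\begin{equation}\label{eq:std}
\tilde u_{tt}-\Delta\tilde u+f(\tilde u)=0\qquad\text{in }\R\times\R^2 .
\end{equation}

\begin{proposition}\label{pr:known}
Let $p$ and $k$ be as in Theorem \ref{th:scat}. Every solution of \eqref{eq:std} whose energy density $\tilde e$ satisfies $\int(1+r)^k\tilde e<\infty$ at the initial time scatters to a free wave in $\dot H^1\times L^2$.
\end{proposition}

See \cite[Theorem 1.2]{LSW} for $p>5$, \cite[Theorem 1]{WY} for $1+\sqrt8<p<5$, and \cite{GV} for $p=5$.

\begin{proof}[Proof of Theorem \ref{th:scat}]
By \eqref{eq:flux}, the integrals $\int(r-t-1)_+^j\,e(t)$, $1\le j\le k$, are nonincreasing for $t\ge0$. For large $T$, let $\tilde u$ be the solution of \eqref{eq:std} with data $\chi(8r/T)\vec u(T)$ at time $T$. Proposition \ref{pr:known} applies to it. By finite speed of propagation,
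\begin{equation}\label{eq:agree}
\tilde u=u\qquad\text{for }t\ge T,\ r\ge t-\tfrac34T .
\end{equation}
Below, $o(1)$ refers to $T\to\infty$. By Theorem \ref{th:res} and \eqref{eq:young},
\begin{equation}\label{eq:init}
\int_{r<3T/4}\tilde e(T)=o(1),\qquad\int\tilde e(T)=E(\vec u)-E(W)+o(1).
\end{equation}

We show that $\tilde u$ leaves little energy behind. Let $\tilde\ell=\tilde e+\tilde u_t\tilde u_r$ and
\[
J(t)=\int\Big(r\tilde\ell+\frac12\tilde u\tilde u_t\Big)
=\int\Big[\frac r2\Big(\tilde u_t+\tilde u_r+\frac{\tilde u}{2r}\Big)^2+\frac{\tilde u_\theta^2}{2r}+rF(\tilde u)+\frac{\tilde u^2}{8r}\Big]\ge0 .
\]
These integrals converge by Hardy's inequality on the half-line. The identities \eqref{eq:flux} and \eqref{eq:dil}, now without charge and without cutoff, give
\[
J'=-\int\Big(\tilde\ell+\frac{p-5}2F(\tilde u)\Big)\le-c\int\tilde\ell,
\]
since $p>3$. Hence $\int_T^\infty\!\int\tilde\ell\le CJ(T)$.

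We claim that $J(T)=o(T)$. The region $T/8<r<4T$ contributes at most
\[
CT\int_{r>T/8}\big(\ell+u^2/r^2\big)(T)=o(T),
\]
by \eqref{eq:ellsmall} and \eqref{eq:young}. By Hardy's inequality, the region $r>4T$ contributes at most $C\int_{r>4T}re(T)\le C\int_{r>1}re(0)$. This proves the claim.

Applying \eqref{eq:flux} to $\tilde u$ with the weight $\chi(4(t-r)/T)$, we obtain
\begin{equation}\label{eq:behind}
\sup_{t\ge T}\int_{r<t-T/2}\tilde e(t)\le\int_{r<3T/4}\tilde e(T)+\frac CT\int_T^\infty\!\!\int\tilde\ell=o(1).
\end{equation}
By \eqref{eq:agree}, \eqref{eq:init} and \eqref{eq:behind}, uniformly for $t\ge T$,
\[
E_{t-T/2}(\vec u(t))=E(\vec u)-\int_{r>t-T/2}\tilde e(t)=E(W)+o(1).
\]
With \eqref{eq:local}, this gives $\limsup_{t\to\infty}\int_{r<t-T/2}(u_t^2+|\nabla v|^2)=o(1)$. In the region $r>t-T/2$ we have $v-\tilde u=-W-\tilde qG$ and $u_t=\tilde u_t$. Therefore
\[
\limsup_{t\to\infty}\big(\|\nabla v(t)-\nabla\tilde u(t)\|_2+\|u_t(t)-\tilde u_t(t)\|_2\big)=o(1).
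\]
Let $\mathsf S_0$ be the free wave group, which is unitary on $\dot H^1\times L^2$. Each $\tilde u$ scatters and $T$ is arbitrary. Hence $\mathsf S_0(-t)(v(t),u_t(t))$ is a Cauchy family as $t\to\infty$, and its limit is the datum of $u_L$.
\end{proof}

\section{Further remarks}\label{sec:finalremarks}\label{sec:rem}

\subsection{Non-radial solutions for $p<3$}
The condition $p\ge3$ enters only through \eqref{eq:nu2} and Lemma \ref{le:R}. It is also a natural threshold for the elliptic problem: equation \eqref{eq:ell} has non-radial solutions of the form $r^{-\kappa}\omega(\theta)$ exactly when $p<3$, see \cite{CMV}. We do not claim that it is sharp for Theorem \ref{th:res}. For non-radial solutions with $p<3$, the results of Section \ref{ss:ext} remain valid, but convergence is left open.

\subsection{The radiation term}
Theorem \ref{th:scat} needs decay of the data, whereas Theorems \ref{th:res} and \ref{th:gen} do not. We make no claim of linear scattering for general finite-energy data, or for $p\le1+\sqrt8$.

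\subsection{Other models}
The multiplier $\Lambda$ does not depend on $\alpha$, and the proof of Proposition \ref{pr:virial} never uses the boundary condition at the origin. The method may therefore apply to nonlinear point interactions. The three-dimensional problem and the Klein--Gordon equation are not treated here. A mass term destroys the scaling on which the factorization rests.

\appendix

\section{The Cauchy problem}\label{app}

We prove Proposition \ref{pr:cauchy}. H\"older's inequality gives
\begin{equation}\label{eq:lip}
\|f(u)-f(u')\|_2\le C\big(\|u\|_{2p+2}+\|u'\|_{2p+2}\big)^{p-1}\|u-u'\|_{p+1}.
\end{equation}
Given $u_0=\varphi_0+q_0G\in X$ and a radial mollifier $\varrho$, set $u^\flat=\chi(r)\,(\varrho*\varphi_0)$. This function vanishes near the origin. Moreover $u^\flat\in X$, $\Delta u^\flat\in L^2$ and $u_0-u^\flat\in H^1_\alpha$, with continuous dependence on $u_0$.

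A solution satisfies $u(t)-u_0\in X\cap L^2=H^1_\alpha$. Thus \eqref{eq:wave} is equivalent to the following equation for $u^\sharp=u-u^\flat\in H^1_\alpha$:
\[
u^\sharp_{tt}-\Delta_\alpha u^\sharp=\Delta u^\flat-f(u^\flat+u^\sharp).
\]
By \eqref{eq:lip}, the right-hand side is Lipschitz from bounded subsets of $H^1_\alpha$ to $L^2$. For a stationary solution it follows that $u^\sharp\in D(-\Delta_\alpha)$.

The linear equation generates a strongly continuous group on $H^1_\alpha\times L^2$. The standard theory \cite[Chapters 4 and 6]{CH} gives local existence, uniqueness and continuous dependence. If $(u^\sharp,u^\sharp_t)(0)$ belongs to the dense subspace $D(-\Delta_\alpha)\times H^1_\alpha$, the solution is \emph{strong}, that is,
\[
u^\sharp\in C(D(-\Delta_\alpha))\cap C^1(H^1_\alpha)\cap C^2(L^2).
\]
Testing with $u_t$ shows that strong solutions conserve $E$, and by density all solutions do. Hence $\vec u$ is bounded in $\cH$ and $\|u^\sharp(t)\|_2$ grows at most linearly. So the solution is global.

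Finally, let $\vec u_n(0)\wto\vec u(0)$. The solutions $\vec u_n$ are uniformly bounded in $\cH$. The functions $\int u_nh$, for $h\in C_0^\infty$, and $\int\partial_tu_n\,h$, for $h\in H^1_\alpha$, are uniformly Lipschitz in time. By the Arzel\`a--Ascoli theorem, a subsequence converges in the weak topology, locally uniformly in time. Local compactness allows us to pass to the limit in $f(u_n)$. The limit is a bounded, weakly continuous solution with nonlinear term in $L^\infty(\R;L^2)$. By uniqueness for the linear equation it satisfies Duhamel's formula, and therefore it equals $u$. \qed

\end{document}
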